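# The dual mixed volume without positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dulio, Gardner and Peri characterized the dual mixed volume $\widetilde V$ by additivity, positivity, rotation invariance and a vanishing condition. We prove a classification that needs no positivity, homogeneity, boundedness or measurability. In every dimension, the additive $SL(n)$-invariant functionals satisfying the vanishing condition are exactly $h\circ\widetilde V$, where $h$ solves Cauchy's equation. Under rotation invariance alone, we replace positivity by a much weaker condition, and we remove it entirely for several classes of tuples. We also answer both set-theoretic questions of Dulio, Gardner and Peri.

## 1. Introduction

Let $n\ge2$ and $\mathbb S=S^{n-1}$. A *star set* is a set $L=\{tu:u\in\mathbb S,\ 0\le t\le\rho_L(u)\}$ with $\rho_L\ge0$ bounded and Borel. It is a *star body* if $\rho_L$ is continuous. Throughout, $\mathcal X$ is either the class of star sets or the class of star bodies. Radial addition is addition of radial functions, and
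$$\widetilde V(L_1,\dots,L_n)=\frac1n\int_{\mathbb S}\rho_{L_1}\cdots\rho_{L_n}\,du .$$
Call $F:\mathcal X^n\to\mathbb R$ **admissible** if it is radially additive in each argument and vanishes whenever two arguments intersect in $\{o\}$. Invariance under a linear map refers to applying it to all arguments at once.

### Previous results

Theorem B of Dulio, Gardner and Peri [DGP] states that a nonnegative, admissible, rotation invariant $F$ equals $c\widetilde V$. For star bodies, Jiménez and Villanueva [JV, Theorem 3.4] replaced nonnegativity by positive homogeneity together with boundedness in each argument separately.

For star sets these hypotheses give only a *finitely* additive representing measure [JV]. (The proof of [DGP, Theorem 4.6] takes the exceptional set in Lusin's theorem to be compact, which is not possible in general.) Identifying this measure is the Borel Ruziewicz problem, recently solved for $n\ge3$ by Slutsky [Sl].

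For planar star sets, Theorem B as stated is false. Banach [Ba] constructed a rotation invariant finitely additive probability measure $\mu$ on the circle that gives full mass to a Borel null set. The functional
$$F(L_1,L_2)=\int\rho_{L_1}\rho_{L_2}\,d\mu \tag{1}$$
satisfies the hypotheses but is not a function of $\widetilde V$.

All these characterizations assume some regularity. Without it there are the examples $h\circ\widetilde V$, with $h:\mathbb R\to\mathbb R$ additive [DGP, Example 6.2], and no classification appears to have been known. For $SL(n)$-invariant valuations on convex polytopes, a classification without regularity is due to Ludwig and Reitzner [LR].

### New results

**Theorem 1.** *Let $n\ge2$. A functional $F:\mathcal X^n\to\mathbb R$ is admissible and $SL(n)$-invariant if and only if $F=h\circ\widetilde V$ for an additive $h:\mathbb R\to\mathbb R$.*

Theorem 1 uses the larger group $SL(n)$ and drops all regularity. It includes planar star sets, where (1) shows that rotations do not suffice even for nonnegative $F$.

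The remaining results use only rotations. A **sector** of $(L_1,\dots,L_n)\in\mathcal X^n$ is a tuple $(L_1\cap C,\dots,L_n\cap C)$ that belongs to $\mathcal X^n$, where $C$ is the cone with apex $o$ over a Borel subset of $\mathbb S$.

**Theorem 2.** *Let $n\ge3$, or let $n=2$ and $\mathcal X$ be the star bodies. Let $F$ be admissible and rotation invariant.*

*(a) If $F$ is bounded below on the sectors of each fixed tuple, then $F=c\widetilde V$ for some $c\in\mathbb R$.*

*(b) If this is assumed only for tuples $(L,\dots,L)$, then there is $c\in\mathbb R$ with $F(L,\dots,L)=c\operatorname{vol}(L)$ for all $L$.*

*For $n\ge3$, invariance under a certain finite set of rotations, depending only on $n$, is enough.*

The lower bound may depend arbitrarily on the tuple, and homogeneity is not assumed. The hypothesis of (a) holds if $F\ge0$. It also holds if $F$ is bounded on bounded sets in just *one* argument, for each choice of the others. So (a) contains the characterizations described above.

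**Theorem 3.** *Let $n\ge3$ and let $F$ be any admissible rotation invariant functional on star sets. There is an additive $h:\mathbb R\to\mathbb R$ such that $F(L_1,\dots,L_n)=h(\widetilde V(L_1,\dots,L_n))$ in each of the following cases:*

*(a) $L_1$ is arbitrary, and $\rho_{L_2},\dots,\rho_{L_n}$ take finitely many values;*

*(b) all $L_i$ are invariant under the rotations in a common $2$-plane;*

*(c) all $L_i$ are convex bodies with $o$ in the interior, and $L_2,\dots,L_n$ are polytopes, at most $n-2$ of them distinct.*

*In particular, $F(P,\dots,P)=h(\operatorname{vol}P)$ for every convex polytope $P$ with $o$ in its interior.*

I do not know whether, for $n\ge3$, rotation invariance alone gives $F=h\circ\widetilde V$ on all tuples.

Section 6 of [DGP] asks whether it is consistent with ZF that every admissible rotation invariant functional is a multiple of $\widetilde V$. It also asks whether monotonicity can consistently be omitted from the Milman–Schneider characterization of the mixed volume [MS, Theorem 2].

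**Theorem 4.** *For every $n\ge2$, the answer to the first question is yes, for both choices of $\mathcal X$. The answer to the second is no.*

The main new step is an infinite self-similar cancellation argument (Section 3). It shows that an $SL(n)$-invariant admissible functional depends only on the product of the radial functions. Section 4 then treats additive functionals of one function, using spectral gap theorems from [BIS].

## 2. Preliminaries

Let $\mathcal E$ be the space of bounded Borel functions or of continuous functions on $\mathbb S$, according to $\mathcal X$. The norm $\|\cdot\|$ is the supremum over all points. Let $\sigma$ be normalized spherical measure.

Identify $L$ with $\rho_L$. By taking differences, an admissible $F$ extends uniquely to a multi-additive, hence $\mathbb Q$-multilinear, form on $\mathcal E^n$ with the same invariances. Splitting into positive and negative parts shows that it vanishes whenever $f_if_j=0$ for some $i\ne j$. We call any multi-additive form with this vanishing property admissible. Such forms obey two rules.

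* **Locality.** The entry $f_i$ may be changed on $\{f_j=0\}$, for $j\neq i$, without changing the value.
* **Splitting.** If all $f_i$ vanish off a set $E$ and all $f_i'$ vanish on $E$, then
$$F(f_1+f_1',\dots,f_n+f_n')=F(f_1,\dots,f_n)+F(f_1',\dots,f_n').$$

In the Borel case, locality allows a factor $1_E$ to be moved from one entry to another. In both cases, the value of $F$ on a sector is $F(L_1\cap C,L_2,\dots,L_n)$, which justifies the remark after Theorem 2.

Put $\Phi(f)=F(f,1,\dots,1)$. We say that $F$ **factors** if $F(f_1,\dots,f_n)=\Phi(f_1\cdots f_n)$ always. Define the *defect* of $F$ by
$$D(f_1,\dots,f_n)=F(f_1,\dots,f_n)-F(f_1f_n,f_2,\dots,f_{n-1},1).$$
It is admissible, and it vanishes when $f_n=1$. Our hypotheses will be unaffected by permuting the arguments. So to prove that $F$ factors, it suffices to prove $D=0$ and then repeat the argument for the entries $2,\dots,n-1$.

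We use the following continuous substitutes for digits. Let $\Lambda(t)=\max(0,1-|t|)$, so that $\sum_{j\in\mathbb Z}\Lambda(t-j)=1$. Congruences below are modulo $3$. For $q\in\{0,1,2\}$, put
$$\alpha_q(t)=\sum_{j\equiv q}\Lambda(t-j),$$
and choose a continuous $\eta_q:\mathbb R\to[-1,1]$ such that
$$\eta_q(t)=t-j\quad\text{whenever }j\equiv q\text{ and }|t-j|\le1. \tag{2}$$

## 3. Factorization without regularity

Let $\mathcal E_c$ be the compactly supported bounded Borel, respectively continuous, functions on $\mathbb R^{n-1}$.

**Lemma 5.** *Let $H:\mathcal E_c^n\to\mathbb R$ be admissible. Suppose that, for arbitrarily small $r$ with $1/r\in\mathbb N$,*
$$H(f_1\circ\tau^{-1},\dots,f_n\circ\tau^{-1})=r^{n-1}H(f_1,\dots,f_n) \tag{3}$$
*for all maps $\tau(y)=ry+z$. Then $H(f_1,\dots,f_n)$ depends only on $f_1\cdots f_n$.*

*Proof.* Allow the entries $2,\dots,n$ to lie in $\mathcal E_c+\mathbb R1$, by multiplying them by a cutoff equal to $1$ on the support of $f_1$. By locality this is well defined, and it preserves admissibility and (3). The defect $D$ of $H$ also satisfies (3). We must show $D(f_1,\dots,f_n)=0$. We may assume that all $f_i$ vanish off a closed ball $Q$ and that $\|f_n\|\le1$.

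*Step 1: a tree of disjoint copies.* Choose concentric closed balls $Q\subsetneq Q'\subsetneq Q''$. Choose a continuous $0\le\chi\le1$ equal to $1$ on $Q$ and to $0$ off $Q'$. For a sufficiently small $r\le1/2$ as in the hypothesis, there are maps $\tau_q(y)=ry+z_q$, $q=0,1,2$, such that
$$Q',\quad\tau_0Q'',\quad\tau_1Q'',\quad\tau_2Q''$$
are pairwise disjoint subsets of $Q''$. For finite words $w$ in $\{0,1,2\}$, define $\tau_\emptyset=\mathrm{id}$ and $\tau_{qw}=\tau_q\circ\tau_w$. Cancelling common prefixes shows that the sets $\tau_wQ'$ are pairwise disjoint.

Let $\mathcal N(Q')$ consist of the families $\mathbf k=(k_w)$ of functions in $\mathcal E_c$ that vanish off $Q'$ and satisfy $\|k_w\|\to0$ as $|w|\to\infty$. Define $\mathcal N(Q)$ in the same way. Both are Banach spaces under the norm $\sup_w\|k_w\|$. Put
$$J\mathbf k=\sum_w k_w\circ\tau_w^{-1},\qquad (s_q\mathbf k)_w=k_{qw}.$$
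The terms of the series have disjoint supports, so it converges uniformly and $J\mathbf k\in\mathcal E_c$. Moreover,
$$J\mathbf k=k_\emptyset+\sum_q(Js_q\mathbf k)\circ\tau_q^{-1}, \tag{4}$$
and the four summands are supported in the four disjoint sets above.

For $2\le i\le n-1$, let $\mathbf f_i=(2^{-|w|}f_i)_w$, so that $s_q\mathbf f_i=\frac12\mathbf f_i$. For $\mathbf k\in\mathcal N(Q)$ and $\mathbf l\in\mathcal N(Q')$, define the $\mathbb Q$-bilinear form
$$\Psi(\mathbf k,\mathbf l)=D(J\mathbf k,J\mathbf f_2,\dots,J\mathbf f_{n-1},J\mathbf l).$$
It vanishes if $k_wl_w=0$ for all $w$. By (4), splitting and (3),
$$\Psi(\mathbf k,\mathbf l)=D(k_\emptyset,f_2,\dots,f_{n-1},l_\emptyset)+\kappa\sum_q\Psi(s_q\mathbf k,s_q\mathbf l), \tag{5}$$
where $\kappa=2^{2-n}r^{n-1}$. Note that $1/\kappa$ is an integer and $\kappa\le1/2$.

*Step 2: the constant family.* Let $\mathbf e=(2^{-|w|}\chi)_w$. For $\mathbf l=\mathbf e$, the first term on the right of (5) vanishes, because locality lets us replace $\chi$ by $1$. Hence
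$$\Psi\Big(\mathbf k-\frac\kappa2\sum_qs_q\mathbf k,\ \mathbf e\Big)=0.$$
The operator $\frac\kappa2\sum_qs_q$ on $\mathcal N(Q)$ has norm at most $3/4$, so the identity minus this operator is surjective. Therefore
$$\Psi(\mathbf k,\mathbf e)=0\qquad\text{for all }\mathbf k\in\mathcal N(Q). \tag{6}$$
No continuity of $\Psi$ has been used.

*Step 3: cancellation.* Let $b=4/\kappa\in\mathbb N$. Define recursively
$$u_\emptyset=f_1,\quad v_\emptyset=f_n,\qquad u_{qw}=u_w\,\alpha_q(bv_w),\quad v_{qw}=\chi\,\eta_q(bv_w).$$
Then $|u_w|\le|f_1|$ and $|v_w|\le1$. For integers $|j|\le b$, put
$$\mathbf u=(2^{-|w|}u_w)_w,\qquad\mathbf v=(2^{-|w|}v_w)_w,\qquad\mathbf u^j=\big(2^{-|w|}u_w\Lambda(bv_w-j)\big)_w.$$
We have $\sum_j\mathbf u^j=\mathbf u$ and $s_q\mathbf u=\frac12\sum_{j\equiv q}\mathbf u^j$. If $j\equiv q$, then (2) shows that $s_q\mathbf v$ agrees with $\frac12(b\mathbf v-j\mathbf e)$ wherever $\mathbf u^j$ is nonzero. By locality and (6),
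$$\kappa\sum_q\Psi(s_q\mathbf u,s_q\mathbf v)=\frac\kappa4\sum_j\Psi(\mathbf u^j,b\mathbf v-j\mathbf e)=\frac{\kappa b}{4}\Psi(\mathbf u,\mathbf v)=\Psi(\mathbf u,\mathbf v).$$
Substituting in (5) gives $D(f_1,\dots,f_n)=0$. ∎

**Proposition 6.** *Every admissible $SL(n)$-invariant $F$ factors.*

*Proof.* Extend each $f\in\mathcal E$ to be homogeneous of degree $-1$. Then $g\in SL(n)$ acts by $f\mapsto f\circ g^{-1}$. The formula $\hat f(y)=f(y,1)$ identifies the functions in $\mathcal E$ compactly supported in the open upper hemisphere with $\mathcal E_c$. Let $H$ be the form on $\mathcal E_c^n$ obtained from $F$.

For $k\in\mathbb N$, put $r=k^{-n}$ and $c=k^{n-1}$. The linear map $(y,t)\mapsto c(ry+tz,t)$ has determinant $1$. It sends $\hat f$ to $c\,\hat f\circ\tau^{-1}$, where $\tau(y)=ry+z$. Since $c$ is rational and $c^{-n}=r^{n-1}$, (3) holds. Thus, on tuples compactly supported in this hemisphere, $F$ depends only on the product. By rotation, the same holds for every open hemisphere.

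Choose a finite continuous partition of unity $(\psi_a)$ and continuous functions $\chi_a$, each compactly supported in an open hemisphere, with $\chi_a=1$ on $\operatorname{supp}\psi_a$. By locality,
$$F(f_1,\dots,f_n)=\sum_aF(\psi_af_1,\chi_af_2,\dots,\chi_af_n). \tag{7}$$
The $a$-th term equals $F(\psi_af_1\cdots f_n,\chi_a,\dots,\chi_a)=\Phi(\psi_af_1\cdots f_n)$. Sum over $a$. ∎

## 4. Functions of integral zero are sums of coboundaries

For $g\in SL(n)$ and $f\in\mathcal E$, define
$$\pi(g)f(u)=|g^{-1}u|^{-n}f\big(g^{-1}u/|g^{-1}u|\big).$$
This action preserves positivity and $\int f\,d\sigma$. Let $G=SL(2,\mathbb R)$ if $n=2$, let $G=SU(2)\subset SO(4)$ if $n=4$, and let $G=SO(n)$ otherwise.

**Proposition 7.** *There is a finite $T\subset G$ such that, for both choices of $\mathcal E$, every $f\in\mathcal E$ with $\int f\,d\sigma=0$ can be written, at every point, as*
$$f=\sum_{t\in T}\big(\varphi_t-\pi(t)\varphi_t\big),\qquad\varphi_t\in\mathcal E.$$
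*Consequently, an additive $\Phi:\mathcal E\to\mathbb R$ invariant under $\pi(T)$ is an additive function of $\int f\,d\sigma$.*

The consequence follows by subtracting from $f$ its mean. The idea of using a spectral gap to control discontinuous invariant functionals goes back to Rosenblatt [Ro]. The obstacle posed by Borel null sets was first overcome by Slutsky [Sl], in a setting that covers rotations. We give a different construction, which also handles the weighted action of $SL(2,\mathbb R)$.

Let $m$ be Haar measure on the unimodular group $G$, and write $(t\xi)(x)=\xi(t^{-1}x)$. The group $G$ is a connected simple Lie group, and its matrices with algebraic entries form a dense subgroup. Theorems A and B of Boutonnet, Ioana and Salehi Golsefidy [BIS] therefore give the following for each compact $B\subset G$ with nonempty interior.

**(G1)** There are a finite symmetric $T_0\subset G$ and $C>0$ such that
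$$\|\xi\|_{L^2(B)}\le C\sum_{t\in T_0}\|t\xi-\xi\|_{L^2(B)}$$
for all $\xi\in L^2(G)$ with $\int_B\xi\,dm=0$.

**(G2)** For every identity neighbourhood $U$, there are a finite $T_1\subset U$ and a finite-dimensional subspace of $L^2(B)$ with the following property. The operator $P_0=\frac1{2|T_1|}\sum_{t\in T_1}(t+t^{-1})$ satisfies $\|P_0\xi\|_2\le\frac12\|\xi\|_2$ for all $\xi\in L^2(B)$ orthogonal to that subspace.

### 4.1 Spreading out a null set

Fix a compact symmetric identity neighbourhood $\Omega\subset G$.

**Lemma 8.** *Let $B\subset G$ be compact with nonempty interior, and let $0<\varepsilon\le1/6$. There are $t_1,\dots,t_d\in\Omega$ such that, for every Borel null set $N\subset B$, there are Borel functions $a_i\ge0$ on $G$ with*
$$\sum_ia_i=1_N,\qquad\sum_it_ia_i\le4\varepsilon\quad\text{everywhere}.$$

*Proof. Step 1: expansion of small sets.* Let $R=B\Omega^2$. Choose $k$ with $(3/4)^k\le\varepsilon/2$ and a symmetric identity neighbourhood $U$ with $U^k\subset\Omega$. Apply (G2) to $\Omega^2R$ and $U$.

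If $\xi\in L^2(\Omega^2R)$ vanishes off a set of sufficiently small measure, its projection to the finite-dimensional subspace has norm at most $\|\xi\|_2/4$. Hence $\|P_0\xi\|_2\le\frac34\|\xi\|_2$. Each application of $P_0$ multiplies the measure of $\{\xi\ne0\}$ by at most $2|T_1|$. So there is $\delta>0$ such that $P=P_0^k$ satisfies
$$\|P1_E\|_2\le\tfrac\varepsilon2\|1_E\|_2\qquad(E\subset\Omega R,\ m(E)\le\delta).$$
Write $P=\frac1d\sum_{i=1}^dt_i$. The $t_i$ lie in $\Omega$, and the list is symmetric under inversion, counting multiplicities.

Define
$$Z(E)=\{P1_E>\varepsilon\},\qquad Y(E)=R\cap Z(Z(E)).$$
These operations are monotone and commute with increasing unions. Chebyshev's inequality, applied twice, gives
$$m(Y(E))\le m(E)/16\qquad(E\subset R,\ m(E)\le\delta). \tag{8}$$

*Step 2: selecting arrows in stages.* This step adapts the idea of on-line routing in expanders, as in [FFP]. Regard $(x,i)$ as an arrow from $x$ to $t_ix$. Let $A_1,A_2,\ldots\subset R$ be Borel sets with $\sum_km(A_k)\le\delta/2$.

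Put $W_0=\emptyset$. Let $W_k$ be the increasing union of the iterates of
$$E\mapsto A_1\cup\dots\cup A_k\cup Y(E),$$
starting from $\emptyset$. By (8) and induction, $m(W_k)\le\delta$. Also $W_{k-1}\cup A_k\subset W_k\subset R$ and $Y(W_k)\subset W_k$. So the sets $Y^l(W_k)$, $l\ge0$, decrease, and by (8) their intersection is null.

At stage $k$, consider each $x\in W_k\setminus W_{k-1}$ that lies in $Y^l(W_k)\setminus Y^{l+1}(W_k)$ for some $l$. Select the arrows $(x,i)$ with
$$t_ix\notin Z(W_{k-1})\cup Z(Y^l(W_k)).$$
The point $x$ lies in $R$, but in neither $Y(W_{k-1})$ nor $Y^{l+1}(W_k)$. So each of the two exclusions removes at most $\varepsilon d$ arrows from $x$.

Now fix any $y\in G$ and count the selected arrows ending at $y$. If $y$ lies in no $Z(W_k)$, there are at most $\varepsilon d$. Otherwise let $k$ be least with $y\in Z(W_k)$. Earlier stages contribute at most $\varepsilon d$ arrows, and later stages contribute none. If stage $k$ contributes, let $l$ be least with $y\notin Z(Y^l(W_k))$. All arrows into $y$ from this stage start in $Y^l(W_k)$, so there are at most $\varepsilon d$ of them.

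Let $\theta_{k,i}(x)$ be $1$ if $(x,i)$ has been selected by stage $k$, and $0$ otherwise. These functions increase with $k$, depend only on $A_1,\dots,A_k$, and satisfy
$$\frac1d\sum_i\theta_{k,i}\ge1-2\varepsilon\ \text{ a.e. on }A_k,\qquad\frac1d\sum_it_i\theta_{k,i}\le2\varepsilon\ \text{ everywhere}. \tag{9}$$

*Step 3: removing the exceptional sets.* Cover $N$ by compact sets $C_k\subset B$ having open neighbourhoods $O_k\subset B\Omega$ with $\sum_km(O_k)\le\delta/2$. This is possible using small cubes in coordinate charts.

Let $\gamma_1,\gamma_2,\dots$ be independent and uniformly distributed on compact identity neighbourhoods $U_1,U_2,\dots$, chosen below. Put $z_0=e$ and $z_k=\gamma_k\cdots\gamma_1$. Apply Step 2 to $A_k=O_kz_{k-1}$, and set
$$\psi_{k,i}(x)=\mathbb E\,\theta_{k,i}(xz_k),\qquad\psi_{0,i}=0.$$
Step 2 uses only translations and countable Boolean operations, so $\theta_{k,i}(x)$ is jointly Borel in $x,\gamma_1,\dots,\gamma_{k-1}$. It does not depend on $\gamma_k$. Hence $\psi_{k,i}(x)$ is the average over $xU_k$ of the function
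$$y\mapsto\mathbb E\,\theta_{k,i}(yz_{k-1}).$$
This function is bounded, compactly supported, and at least $\psi_{k-1,i}$. In particular, $\psi_{k,i}$ is continuous and compactly supported.

Choose $U_k$ recursively so small that $U_k\cdots U_1\subset\operatorname{int}\Omega$, that $C_kU_k\subset O_k$, and that
$$|\psi_{k-1,i}(x\gamma)-\psi_{k-1,i}(x)|\le2^{-k}\varepsilon\qquad(x\in G,\ \gamma\in U_k,\ 1\le i\le d).$$
The first condition ensures $A_{k+1}\subset R$. The last gives $\psi_{k,i}\ge\psi_{k-1,i}-2^{-k}\varepsilon$. Thus the Borel functions $\psi_i=\liminf_k\psi_{k,i}$ satisfy $\psi_i\ge\psi_{k,i}-\varepsilon$ for every $k$.

Let $x\in C_k$. Given $\gamma_1,\dots,\gamma_{k-1}$, the point $xz_k$ is uniformly distributed on $xU_kz_{k-1}\subset A_k$. So (9) gives $\frac1d\sum_i\psi_{k,i}(x)\ge1-2\varepsilon$. The second inequality in (9) is preserved by right translations, expectations and lower limits. Therefore
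$$\frac1d\sum_i\psi_i\ge1-3\varepsilon\ge\frac12\ \text{ everywhere on }N,\qquad\frac1d\sum_it_i\psi_i\le2\varepsilon .$$
Take $a_i=\psi_i/\sum_j\psi_j$ on $N$ and $a_i=0$ elsewhere. ∎

### 4.2 Proof of Proposition 7

*Passing from $G$ to $\mathbb S$.* Let $M$ be the stabilizer in $G$ of the first basis vector $e_1$, and let $\varpi(g)=ge_1/|ge_1|$. For a compactly supported bounded Borel $\xi$ on $G$, put $\xi^M(ge_1)=\int_M\xi(gk)\,dk$. If $n\ge3$, let $p\xi=\xi^M$. If $n=2$, then $\xi^M$ is compactly supported in $\mathbb R^2\setminus\{o\}$, and we let
$$p\xi(u)=\int_0^\infty\xi^M(su)\,s\,ds .$$
The map $p$ is positive and linear, produces bounded Borel functions, and preserves continuity. With a suitable normalization of $m$,
$$p(t\xi)=\pi(t)p\xi,\qquad\int p\xi\,d\sigma=\int\xi\,dm,\qquad p\big(\xi\cdot(f\circ\varpi)\big)=f\,p\xi .$$

Take a continuous compactly supported $\omega_0\ge0$ with $p\omega_0>0$ everywhere. Put $\omega=\omega_0/((p\omega_0)\circ\varpi)$ and $B=\operatorname{supp}\omega$, so that $p\omega=1$. For $f\in\mathcal E$ of integral zero, the function $\tilde f=\omega\cdot(f\circ\varpi)$ has integral zero and $p\tilde f=f$. Constants $C$ below are independent of $f$.

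*A solution almost everywhere.* For a Borel set $E$, apply (G1) to $1_E-m(B\cap E)/m(B)$, cut off outside $B\cup T_0B$. This gives
$$m(B\cap E)\,m(B\setminus E)\le C\sum_{t\in T_0}m\big(B\cap(tE\triangle E)\big).$$
Integrating over the level sets $E=\{\xi>s\}$ of $\xi\in L^1(G)$ yields
$$\iint_{B\times B}|\xi(x)-\xi(y)|\,dm(x)\,dm(y)\le C\sum_{t\in T_0}\|\xi-t\xi\|_{L^1(B)}.$$
Since $\tilde f$ vanishes off $B$ and has integral zero, it follows that
$$\Big|\int\tilde f\xi\,dm\Big|\le C\|f\|\sum_{t\in T_0}\|\xi-t\xi\|_{L^1(B)}.$$
By Hahn–Banach and the symmetry of $T_0$, there are Borel functions $\xi_t$ vanishing off $B$, with $\|\xi_t\|\le C\|f\|$, such that
$$\tilde f=\sum_{t\in T_0}(\xi_t-t\xi_t)\quad\text{a.e.} \tag{10}$$

*Continuous functions.* Average (10) over right translations by a small identity neighbourhood contained in $\Omega$. This gives an identity between continuous functions, valid everywhere, whose left side is uniformly as close to $\tilde f$ as we wish. Apply $p$. We obtain continuous $\varphi_t$ with
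$$\|\varphi_t\|\le C\|f\|,\qquad\Big\|f-\sum_{t\in T_0}(\varphi_t-\pi(t)\varphi_t)\Big\|\le\tfrac12\|f\|.$$
The remainder again has integral zero. Iterate and sum the resulting geometric series.

*Borel functions.* Choose $\varepsilon\le1/6$ with $4\varepsilon\|\omega\|\,\|p1_{\Omega B}\|\le1/2$. Take $t_1,\dots,t_d$ from Lemma 8, and let $T=T_0\cup\{t_1,\dots,t_d\}$.

After applying $p$ to (10) and subtracting, we may assume that $f$ vanishes off a Borel null set $N\subset\mathbb S$. Enlarge $N$ to a Borel null set invariant under the countable group generated by $T$. Apply Lemma 8 to the null set $B\cap\varpi^{-1}(N)$, and put $b_i=p(\omega a_i)\ge0$. Then
$$\sum_ib_i=1_N,\qquad\sum_i\pi(t_i)b_i=p\Big(\sum_it_i(\omega a_i)\Big)\le\frac12 .$$
So the operator $K\varphi=\sum_i\pi(t_i)(b_i\varphi)$ has norm at most $1/2$ on the Banach space of bounded Borel functions vanishing off $N$. With $\varphi=(1-K)^{-1}f$, we get
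$$f=\sum_i\big(b_i\varphi-\pi(t_i)(b_i\varphi)\big).\qquad∎$$

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** The form $\widetilde V$ is admissible and $SL(n)$-invariant, hence so is $h\circ\widetilde V$.

Conversely, let $F$ be admissible and $SL(n)$-invariant. By Proposition 6, $F(f_1,\dots,f_n)=\Phi(f_1\cdots f_n)$. Applying $g\in SL(n)$ to $(f,1,\dots,1)$ gives a tuple whose product is $\pi(g)f$. Thus $\Phi\circ\pi(g)=\Phi$. By Proposition 7, $\Phi(f)=h(\frac1n\int f\,du)$ for an additive $h$. ∎

**Proof of Theorem 2.** For $n\ge3$ we assume only invariance under the group $\Gamma$ generated by $T$. Every orbit of the compact group $\overline\Gamma$ carries an invariant probability measure, which equals $\sigma$ by Proposition 7. So $\overline\Gamma$ is transitive, and finitely many $\Gamma$-translates of any open cap cover $\mathbb S$. For $n=2$, take $\Gamma=SO(2)$.

(a) We first use a gliding hump argument, as is usual in automatic continuity. We claim that, for some open cap, $F$ is bounded on the tuples with $0\le f_i\le1$ that vanish off the cap.

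Suppose not, and choose pairwise disjoint caps $E_k$. By rational homogeneity, there are tuples $f^k=(f_1^k,\dots,f_n^k)$ vanishing off $E_k$ with $0\le f_i^k\le1/k$ and $|F(f^k)|\ge k$. The sum $f=\sum_kf^k$ converges uniformly, so it represents an element of $\mathcal X^n$. Both $f^k$ and $f-f^k$ are sectors of $f$, and splitting gives
$$F(f^k)+F(f-f^k)=F(f).$$
The lower bound on sectors therefore bounds $F(f^k)$ on both sides, a contradiction.

Invariance and a partition of unity, as in (7), now show that $F$ is bounded on bounded subsets of $\mathcal E^n$. So is its defect $D$. For $b\in\mathbb N$, expand $f_1=\sum_jf_1\Lambda(bf_n-j)$, which is a finite sum. Using (2), locality and $D(\dots,1)=0$, we obtain
$$b\,D(f_1,\dots,f_n)=\sum_{q=0}^2D\big(f_1\alpha_q(bf_n),f_2,\dots,f_{n-1},\eta_q(bf_n)\big).$$
The right side is bounded independently of $b$. Thus $D=0$ and $F$ factors. The functional $\Phi$ is additive and bounded on the unit ball, hence linear and continuous.

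For $n\ge3$, Proposition 7 finishes the proof. For planar star bodies, use the Riesz representation theorem and the uniqueness of Haar measure.

(b) The same gliding hump argument with diagonal tuples gives a cap such that $F(f,\dots,f)$ is bounded for $0\le f\le1$ vanishing off it. The symmetrization $F^s$ of $F$ is admissible and invariant. By polarization,
$$F^s(f_1,\dots,f_n)=\frac1{n!}\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}F(f_I,\dots,f_I),\qquad f_I=\sum_{i\in I}f_i.$$
So the claim in (a) holds for $F^s$, and the rest of that proof gives $F^s=c\widetilde V$. Restrict to the diagonal. ∎

## 6. Proof of Theorem 3

In this section $\mathcal E$ consists of the bounded Borel functions. Fix a $2$-plane $\Pi$, and let $r_s$ be rotation through $2\pi s$ in $\Pi$, fixing $\Pi^\perp$. Put $\bar v(u)=\int_0^1v(r_su)\,ds$. Call $v\in\mathcal E$ **tame** if the variation of $s\mapsto v(r_su)$ on $[0,1]$ is bounded uniformly in $u$. Products and positive parts of tame functions are tame.

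The next lemma uses the dyadic averaging construction of Marks and Unger [MU].

**Lemma 9.** *There are $\beta_1,\beta_2\in[0,1]$ such that, with $T_iv=v\circ r_{\beta_i}$, every tame $v$ satisfies*
$$v-\bar v=(1-T_1)\varphi_1+(1-T_2)\varphi_2$$
*for some $\varphi_1,\varphi_2\in\mathcal E$.*

*Proof.* Let $\Delta_N$ be the discrepancy modulo $1$ of the points $k\beta_1+l\beta_2$, $0\le k,l<N$. Let $K_N(s)=N^{-1}\sum_{0\le k<N}e^{2\pi iks}$. The Erdős–Turán inequality [KN, Chapter 2] gives
$$\Delta_N\le C\Big(N^{-2}+\sum_{j=1}^{N^2}\frac{|K_N(j\beta_1)K_N(j\beta_2)|}{j}\Big).$$
Since $\int_0^1|K_N|\le C\log(2N)/N$, the mean of $\Delta_N$ over $(\beta_1,\beta_2)$ is $O(N^{-2}\log^3(2N))$. We may therefore fix $\beta_1,\beta_2$ such that $\sum_NN\Delta_N<\infty$, where $N$ runs over $1,2,4,\dots$.

Let $A_N=N^{-2}\sum_{0\le k,l<N}T_1^kT_2^l$ and $w=v-\bar v$. Koksma's inequality [KN, Chapter 2] bounds the error of an average by variation times discrepancy, so $\|A_Nw\|\le C_v\Delta_N$. Hence $w=\sum_N(A_N-A_{2N})w$ uniformly. Also
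$$A_N-A_{2N}=\Big(\tfrac12(1-T_1^N)+\tfrac14(1+T_1^N)(1-T_2^N)\Big)A_N .$$
Factor $1-T_i^N=(1-T_i)(1+T_i+\dots+T_i^{N-1})$. This gives $(A_N-A_{2N})w=\sum_i(1-T_i)\varphi_{i,N}$ with $\|\varphi_{i,N}\|\le C_vN\Delta_N$. Sum over $N$. ∎

**Proof of Theorem 3.** By Proposition 7, $\Phi(f)=h(\frac1n\int f\,du)$ for an additive $h$. Replace $F$ by $F-h\circ\widetilde V$. Then $F(f,1,\dots,1)=0$ for all $f$, and we must show that $F$ vanishes in cases (a)–(c).

*Claim 1. $F$ vanishes if one entry vanishes off a proper linear subspace $M$.*

By locality we may assume that all entries vanish off $M$. Induct on $\dim M$, the case $\dim M=0$ being trivial. Choose unit vectors $a\in M$ and $a'\in M^\perp$. By induction and splitting, we may assume that the tuple $f$ also vanishes on $M'=M\cap a^\perp$.

Let $g$ rotate the plane spanned by $a,a'$ through an irrational multiple of $\pi$. The sets $g^k(M\setminus M')$ are pairwise disjoint, so $f^*=\sum_{k\ge0}g^kf$ belongs to $\mathcal E^n$. Splitting and invariance give
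$$F(f^*)=F(f)+F(gf^*)=F(f)+F(f^*),$$
which proves the claim.

*Claim 2. If $v$ is tame and $f_{k+1},\dots,f_n$ are invariant under all $r_s$, then $F(1,\dots,1,v,f_{k+1},\dots,f_n)=0$.*

By $\mathbb Q$-multilinearity, assume that all entries take values in $[0,1]$. Let $2\pi\vartheta(u)\in[0,2\pi)$ be the polar angle of the projection of $u$ to $\Pi$, with $\vartheta=0$ on $\Pi^\perp$. Put $E=\{\vartheta<\bar v\}$. Then $1_E$ is tame, and $\overline{1_E}=\bar v$ off $\Pi^\perp$.

The other entries are invariant under all $r_s$. By Lemma 9, rotation invariance and Claim 1, we may therefore replace $v$ by $1_E$. If $k=n$, move $1_E$ to the first entry, obtaining $F(1_E,1,\dots,1)=0$. If $k<n$, move it to entry $k+1$, which becomes the tame function $1_Ef_{k+1}$. Downward induction on $k$ proves the claim.

Case (b) follows directly from Claim 2.

For (a), partition $\mathbb S$ into finitely many Borel sets $E$ on which $\rho_{L_2},\dots,\rho_{L_n}$ are constant. By locality it suffices to consider $F(1_E\rho_{L_1},c_2,\dots,c_n)$ with constants $c_i$. Proposition 7 lets us replace the first entry by its mean, and (b) applies.

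For (c), partition $\mathbb S$ into finitely many sets $E$, each cut out by finitely many open or closed half-spaces, on which every polytope $L_i$, $i\ge2$, has radial function $1/\langle u,a_i\rangle$. Use the same vector for equal polytopes. On a given $E$ there are at most $n-2$ distinct vectors $a_i$, so we can choose $\Pi$ orthogonal to all of them.

For small $c>0$, the bounded functions $1/\max(c,\langle u,a_i\rangle)$ agree with $\rho_{L_i}$ on $E$, and they are invariant under all $r_s$. The function $1_E\rho_{L_1}$ is tame, because $\rho_{L_1}$ is Lipschitz and a half-space meets a circle in a connected set. Locality and Claim 2 give $F(1_E\rho_{L_1},\rho_{L_2},\dots,\rho_{L_n})=0$. Sum over $E$. ∎

## 7. Proof of Theorem 4

**The first question.** Work in ZF with dependent choice and the axiom that every set of reals has the Baire property. This theory is consistent if ZF is [Sh]. In it, every subset of a Polish space has the Baire property. Hence every homomorphism from a Polish group to $\mathbb R$ is continuous [Ke, 9.10].

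Every additive $\ell:\mathcal E\to\mathbb R$ is then bounded on the unit ball. Otherwise choose $x_k$ with $\|x_k\|\le2^{-k}$ and $|\ell(x_k)|\ge k$. The homomorphism $(a_k)\mapsto\ell(\sum_ka_kx_k)$ on $c_0$ has absolute value at least $1$ on the null sequence $e_k/k$, which is impossible.

Let $F$ be admissible and rotation invariant. It is bounded in its first argument, hence on the sectors of each tuple. The proof of Theorem 2(a), up to the factorization and with $\Gamma=SO(n)$, uses only countable choice and works for all $n\ge2$ and both classes. So $F$ factors through a continuous linear rotation invariant $\Phi$. For star bodies, the Riesz theorem and the uniqueness of the invariant measure finish the proof.

For star sets, it suffices to show that the bounded finitely additive measure $\mu(E)=\Phi(1_E)$ is countably additive. Given disjoint Borel sets $E_k$, put
$$\nu(I)=\mu\Big(\bigcup_{k\in I}E_k\Big)-\sum_{k\in I}\mu(E_k),\qquad I\subset\mathbb N.$$
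The series converges absolutely. The variation $|\nu|$ is a finite, finitely additive measure that vanishes on finite sets. By the topological zero–one law [Ke, 8.47], it equals a constant $a$ on a comeagre subset of $2^{\mathbb N}$. Generic partitions of $\mathbb N$ into two and into three parts give $2a=|\nu|(\mathbb N)=3a$. Hence $\nu=0$. Thus $\mu$ is countably additive and rotation invariant, so it is a multiple of $\sigma$, and $F=c\widetilde V$.

**The second question.** This concerns Minkowski additive functionals on $n$-tuples of centrally symmetric compact convex sets that vanish whenever two arguments are parallel segments. Fix a unit vector $u$, and let $K^u$ be the face of $K$ with outer normal $u$. With $V$ the mixed volume, define
$$F(K_1,\dots,K_n)=V(K_1^u,K_2,\dots,K_n).$$
It is additive because $(K+L)^u=K^u+L^u$. It has the vanishing property because a face of a segment is that segment or a point.

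The functional $F$ is zero when all $K_i$ are unit balls. It is positive when $K_1$ is a nondegenerate segment orthogonal to $u$ and the others are unit balls. So $F$ is not a multiple of $V$. The construction uses no choice. ∎

## References

[Ba] S. Banach, *Sur le problème de la mesure*, Fund. Math. 4 (1923), 7–33.

[BIS] R. Boutonnet, A. Ioana and A. Salehi Golsefidy, *Local spectral gap in simple Lie groups and applications*, Invent. Math. 208 (2017); arXiv:1503.06473.

[DGP] P. Dulio, R. J. Gardner and C. Peri, *Characterizing the dual mixed volume via additive functionals*, Indiana Univ. Math. J. 65 (2016), 69–91. Statements and numbering here refer to arXiv:1312.4072.

[FFP] P. Feldman, J. Friedman and N. Pippenger, *Wide-sense nonblocking networks*, SIAM J. Discrete Math. 1 (1988), 158–173.

[JV] C. H. Jiménez and I. Villanueva, *Characterization of dual mixed volumes via polymeasures*, J. Math. Anal. Appl. 426 (2015); arXiv:1408.6796.

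[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KN] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974.

[LR] M. Ludwig and M. Reitzner, *SL(n) invariant valuations on polytopes*, Discrete Comput. Geom. 57 (2017); arXiv:1511.07674.

[MS] V. Milman and R. Schneider, *Characterizing the mixed volume*, Adv. Geom. 11 (2011), 669–689.

[MU] A. Marks and S. Unger, *Borel circle squaring*, Ann. of Math. 186 (2017), 581–605.

[Ro] J. Rosenblatt, *Translation-invariant linear forms on $L_p(G)$*, Proc. Amer. Math. Soc. 94 (1985), 226–228.

[Sh] S. Shelah, *Can you take Solovay's inaccessible away?*, Israel J. Math. 48 (1984), 1–47.

[Sl] K. Slutsky, *The Borel Ruziewicz problem*, arXiv:2611.24066 (2026).
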